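\documentclass[10pt, a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\FF{\mathbb{F}}
\newcommand\EE{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\KK{\mathcal{K}}
\newcommand\HH{\mathcal{H}}
\newcommand\Hur{H^1_{\mathrm{ur}}}
\newcommand\tA{\widetilde{A}}
\DeclareMathOperator\Sel{Sel}
\DeclareMathOperator\Gal{Gal}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\PGL{PGL}
\DeclareMathOperator\loc{loc}
\DeclareMathOperator\corank{corank}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{step}{Step}

\numberwithin{equation}{section}

\begin{document}

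\title[Ranks of CM elliptic curves ordered by conductor]
  {Ranks of elliptic curves with complex multiplication ordered by conductor}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We order the elliptic curves over $\QQ$ with complex multiplication
  by conductor. We prove that the $2^\infty$-Selmer group has corank
  $0$ for half of them and corank $1$ for the other half, and that its
  average corank is $1/2$. In particular, their average rank is at
  most $1/2$.

  Together with the recent $2$-converse theorem, this gives the
  minimalist conjecture for these curves.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Goldfeld \cite{Gol79} conjectured that the quadratic twists of an
elliptic curve over $\QQ$ have average rank $1/2$. More generally, the
\emph{minimalist conjecture} predicts that in natural families ordered
by conductor, half of the curves have rank $0$ and half have rank $1$
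\cite{KS99}, \cite{BMSW07}.

For quadratic twists of a fixed curve, the distribution of $2$-Selmer
groups was studied by Heath-Brown \cite{HB94}, Swinnerton-Dyer
\cite{SD08}, Kane \cite{Kan13} and Klagsbrun, Mazur and Rubin
\cite{KMR14}. Smith \cite{Smi26}, \cite{Smi25} went on to prove that
the $2^\infty$-Selmer corank is $0$ or $1$, each with density $1/2$.

Less is known when the Galois module $E[2]$ varies in the family.
Bhargava and Shankar \cite{BS15} bounded the average rank of all
elliptic curves ordered by height. For the ordering by conductor,
upper bounds were obtained for certain large families in \cite{SSW21}
and for certain families with a point of order two in \cite{Xia23}.

In this article, we consider the elliptic curves over $\QQ$ that have
complex multiplication over $\overline\QQ$. Their ranks were examined
numerically by Bektemirov, Mazur, Stein and Watkins \cite{BMSW07}, who
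found the average $0.687$ in a database of curves of conductor at most
$10^8$. There are $13$ possible $j$-invariants, falling into three
cases (Table~\ref{tab:cm}). Almost all of the curves are Mordell
curves
\[E_k : y^2=x^3+k.\]

\begin{table}[ht]
  \centering
  \begin{tabular}{ccc}
    \hline
    $j$-invariant & twists & curves of conductor $\le N$\\
    \hline
    $0$ & sextic & $\asymp N^{1/2}(\log N)^4$\\
    $1728$ & quartic & $\asymp N^{1/2}(\log N)^2$\\
    $11$ other values & quadratic & $\asymp N^{1/2}$\\
    \hline
  \end{tabular}
  \smallskip
  \caption{Elliptic curves over $\QQ$ with complex multiplication}
  \label{tab:cm}
\end{table}

When Mordell curves are ordered by $|k|$, their average rank is at
most $3/2$ by Ruth \cite{Rut13} and less than $1.29$ by Bhargava,
Elkies and Shnidman \cite{BES20}; see \cite{ABS22} for cubic
twists. These results do not transfer to the ordering by conductor,
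where $|k|$ ranges up to $N^{5/2}$. Smith's theorem does not apply
either: each family of quadratic twists has density zero, and the
curve being twisted typically has conductor a positive power of
$N$. To our knowledge, the literature contains no unconditional bound
for the average rank in this ordering.

Let $r(E)$ be the $\ZZ_2$-corank of $\Sel_{2^\infty}(E/\QQ)$. It is an
upper bound for the rank of $E(\QQ)$.

\begin{theorem}\label{thm:main}
  Consider the $\QQ$-isomorphism classes of elliptic curves $E$ over
  $\QQ$ with complex multiplication and conductor at most $N$. As
  $N\to\infty$, the proportions with $r(E)=0$ and with $r(E)=1$ both
  tend to $1/2$, and the average of $r(E)$ tends to $1/2$. The same
  holds for the curves with $j(E)=0$.
\end{theorem}

Hence at least half of these curves have rank $0$, almost all have
rank at most $1$, and the average rank is at most $1/2$. The preprint
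\cite{OAI26} proves the following $2$-converse theorem for elliptic
curves over $\QQ$: if $r(E)\le 1$, then the Mordell--Weil rank and the
analytic rank equal $r(E)$, and the Tate--Shafarevich group is
finite. We use it only for the next statement.

\begin{cor}\label{cor:main}
  Ordered by conductor, half of the elliptic curves over $\QQ$ with
  complex multiplication have rank $0$ and half have rank $1$. Their
  average rank is $1/2$. For almost all of them, the rank equals the
  analytic rank and the Tate--Shafarevich group is finite.
\end{cor}

The proof uses the following feature of the conductor. If a prime
$p\ge5$ divides $k$ to an order that is not a multiple of $3$, then
the quadratic twist by $p$ changes neither the exponent of $p$ in the
conductor nor the local condition at $p$ for the $2$-Selmer group. Our
family therefore breaks into large groups of twists with a common
$2$-Selmer group. The coranks in such a group are controlled by one
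matrix over a group ring $\ZZ_2[G]$. We show that it suffices to know
this matrix modulo $2$, and that its reduction is governed by the
Chebotarev density theorem.

The idea of controlling higher Selmer groups through iterated
differences over cubes of twists is due to Smith \cite{Smi26}; see
also \cite{Mor23} for twists that preserve the $2$-Selmer group. We
give a self-contained version that is uniform in the curve. Further
ingredients are the Markov process of \cite{KMR14} and the Chebotarev
theorem for almost all fields of Lemke Oliver and Smith \cite{LOS24}.

In Section~\ref{sec:construction}, we bound the initial $2$-Selmer
groups on average, construct the matrices, and study their
specializations. In Section~\ref{sec:distribution}, we combine these
results to prove Theorem~\ref{thm:main}. We obtain no rate of
convergence, and we say nothing about the curves with $j=1728$ taken
by themselves.

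We write $\omega$ and $\tau$ for the numbers of prime divisors and of
divisors, and $\PP$ and $\EE$ for probability and expectation.
Dimensions are over $\FF_2$.

\section{Construction}\label{sec:construction}

\subsection{Selmer groups of twists}\label{sec:twists}

Each elliptic curve over $\QQ$ with $j=0$ is isomorphic to $E_k$ for a
unique sixth-power-free integer $k$. There is a unique factorization
\begin{equation}\label{eq:k}
  k=e\,ab^2(cw)^3,
\end{equation}
where $e=\pm2^i3^j$ with $0\le i,j\le5$, the integers $a,b,c,w$ are
positive, $abc$ is squarefree and prime to $6$, and $w\mid ab$. The
conductor is $N_0\cdot(abc)^2$, where $N_0\mid 2^83^5$ depends only on
$e$ and on $k/e$ modulo $72$.

Put $m=eab^2$ and $M=E_m[2]$. We identify $M$ with the $2$-torsion of
every quadratic twist of $E_m$, such as $E_k$. If $ab>1$, then
$\Gal(\QQ(M)/\QQ)=S_3$, and the quadratic subfield is
$\QQ(\sqrt{-3})$. For $p\mid ab$, inertia acts on $M$ with order
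$3$. By local duality and the Euler characteristic formula, $M$ has
trivial cohomology over $\QQ_p$ and over its extensions of $2$-power
degree.

For a place $v$ and $\delta_v\in\QQ_v^\times/\QQ_v^{\times2}$, let
$\KK_v(\delta_v)\subset H^1(\QQ_v,M)$ be the image of the Kummer map
of the twist of $E_m$ by $\delta_v$. Suppose that classes $\delta_v$
are given for all $v\mid 6c\infty$, of odd valuation when $v\mid c$.
For $c'\mid c$, we define
\[\Sel(c')\subset H^1(\QQ,M)\]
by the local conditions $\KK_v(\delta_v)$ for $v\mid 6c'\infty$ and
$\Hur(\QQ_v,M)$ elsewhere. If $\delta_v=cw$ for all $v$, then
$\Sel(c)=\Sel_2(E_k)$.

Let $U(m)\subset H^1(\QQ,M)$ be the group of classes unramified
outside $6m\infty$. Then
\begin{equation}\label{eq:U}
  \dim\Sel(c')\le\dim U(m)+2\omega(c'),\qquad
  \#U(m)\ll\#\Sel_2(E_m).
\end{equation}
Since $\QQ(\sqrt[3]{m})=\QQ(\sqrt[3]{m^2})$, the group $U(m)$ is
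unchanged if we swap $a$ and $b$ and adjust $e$.

The following lemma goes back to \cite[\S3]{MR10} and
\cite[\S7]{KMR14}.

\begin{lemma}\label{lem:step}
  Let $p$ be a prime with $c'p\mid c$. Let $t=\dim M(\QQ_p)$, so that
  $t=1$ if and only if $p\equiv2\bmod3$. Let $\rho$ be the rank of
  $\loc_p:\Sel(c')\to\Hur(\QQ_p,M)\cong\FF_2^t$. Then
  $\dim\Sel(c'p)-\dim\Sel(c')$ lies between $-\rho$ and $t-2\rho$, and
  is congruent to $t$ modulo $2$.
\end{lemma}

\begin{proof}
  The groups $H^1(\QQ_v,M)$ carry quadratic forms that refine the Tate
  pairing and sum to zero on global classes. They do not depend on the
  twist, and all our local conditions are Lagrangian for them
  \cite[\S4]{PR12}, \cite[\S5]{KMR13}. Drop the condition at $p$ from
  $\Sel(c')$. By Poitou--Tate duality, the resulting group has
  Lagrangian image $\Lambda\subset H^1(\QQ_p,M)$. We have
  $\rho=\dim(\Lambda\cap\Hur)$, and the difference in question is
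  $\rho'-\rho$ with $\rho'=\dim(\Lambda\cap\KK_p(\delta_p))$.

  By \cite[Lemma~2.11]{MR10}, $\KK_p(\delta_p)\cap\Hur=0$, so
  $\rho+\rho'\le t$. For three Lagrangians in a quadratic space of
  dimension $2t$, the dimensions of the pairwise intersections sum to
  $t$ modulo $2$ \cite[\S2]{KMR13}. Hence $\rho+\rho'\equiv t\bmod2$.
\end{proof}

\subsection{An average bound}\label{sec:average}

Our next goal is Proposition~\ref{prop:average}, which bounds $U(m)$
on average. We deduce it from a count of binary cubic forms. Let
$\Gamma=\SL_2(\ZZ)$, and let $D(g)$ be the discriminant of a binary
cubic form $g$.

\begin{lemma}\label{lem:cubic}
  For $\epsilon>0$ and $Y\ge2$, the sum of $3^{\omega(D(g))}$ over the
  $\Gamma$-classes of integral binary cubic forms with
  $0<|D(g)|\le Y$ is $O_\epsilon(Y(\log Y)^{2+\epsilon})$.
\end{lemma}

\begin{proof}
  Let $q\le Y^{1/10}$ be squarefree and prime to $6$. We first show
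  that the number of these classes with $q\mid D(g)$ is
  \begin{equation}\label{eq:level}
    \ll\frac Yq\prod_{p\mid q}\Bigl(1+\frac1p\Bigr).
  \end{equation}
  By reduction theory (see \cite[\S5]{BST13}), each class contains a
  form $\sum g_ix^{3-i}y^i$ with $g_i\ll Y^{1/4}t^{2i-3}$, where
  $t\ge1$ is a power of $2$.

  Suppose that $g_0\ne0$. The substitutions $x\mapsto x+jy$ with
  $|j|\le t^2$ give at least $t^2$ forms in the class that satisfy
  bounds of the same shape. For $p\mid q$ and fixed $g_0,g_1$, the
  congruence $D(g)\equiv0\bmod p$ has $p$ solutions $(g_2,g_3)$,
  unless $p$ divides both $g_0$ and $g_1$. So there are
  $\ll Y^{1/2}t^4\gcd(q,g_0,g_1)/q$ choices for $(g_2,g_3)$. The sum
  of $\gcd(q,g_0,g_1)$ over $g_0\ne0$ and $g_1$ is
  $\ll Y^{1/2}t^{-4}\sum_{q'\mid q}1/q'$. Dividing by $t^2$ and
  summing over $t$ gives \eqref{eq:level} for these classes.

  If $g_0=0$, then $D(g)=g_1^2\Delta$ with $\Delta=g_2^2-4g_1g_3$, and
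  we may assume $0\le g_2<2|g_1|$. The forms with $|g_1|\le Y^{1/3}$
  number
  \[\ll\sum_{1\le g_1\le Y^{1/3}}
  g_1\Bigl(\frac{Y\gcd(q,g_1)}{qg_1^3}+1\Bigr),\]
  which is acceptable. For given $g_1$ and $\Delta\ne0$, there are
  $\ll Y^\epsilon|\Delta|^{1/2}$ values of $g_2$. So the forms with
  $|g_1|>Y^{1/3}$ number $\ll Y^{5/6+\epsilon}$. This proves
  \eqref{eq:level}.

  We conclude by a method of Erd\H os \cite{Erd52}. Let $Y$ be large,
  $u=\epsilon\log\log Y$ and $z=Y^{1/(40u)}$. At most $40u$ primes
  $p>z$ divide $D(g)$, and they contribute a factor
  $(\log Y)^{O(\epsilon)}$. Let $D_1$ be the product of the primes
  $5\le p\le z$ dividing $D(g)$. Since
  $3^{\omega(D_1)}=\sum_{q\mid D_1}2^{\omega(q)}$, the sum of
  $3^{\omega(D_1)}$ over the classes with $D_1\le Y^{1/40}$ is
  $\ll Y(\log Y)^2$ by \eqref{eq:level}.

  Otherwise, $D_1$ is a product of at most $41$ factors
  $\le Y^{1/20}$, the first of which exceeds $Y^{1/40}$. Taking the
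  first factor together with one having the most prime divisors, we
  find $q\mid D_1$ with $Y^{1/40}<q\le Y^{1/10}$ and
  $\omega(D_1)\le41\omega(q)$. Put $C=2\cdot3^{41}$. By
  \eqref{eq:level} and Rankin's trick, for any $A>0$ these classes
  contribute
  \[\ll Y\exp(-Au)\prod_{p\le z}\bigl(1+Cp^{-1+A/\log z}\bigr)
  \ll_AY(\log Y)^{C-A\epsilon}.\]
  We take $A=C/\epsilon$ and rename $\epsilon$.
\end{proof}

\begin{prop}\label{prop:average}
  For each $e$ and $\epsilon>0$, we have
  \[\sum_{b\le a\le X}\frac{\tau(b)\,\#\Sel_2(E_{eab^2})}{ab}
  \ll_\epsilon(\log X)^{3+\epsilon},\]
  where $ab$ is squarefree and prime to $6$.
\end{prop}

\begin{proof}
  The identity elements contribute $O((\log X)^3)$. We represent the
  other elements by binary quartic forms, and these as Jacobians of
  pairs of cubic forms; such pairs also occur in \cite{BH16},
  \cite{ABS22}. Write
  \begin{align*}
    f&=f_0x^4+4f_1x^3y+6f_2x^2y^2+4f_3xy^3+f_4y^4,\\
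    g&=g_0x^3+3g_1x^2y+3g_2xy^2+g_3y^3.
  \end{align*}
  The invariants of $f$ are $I=f_0f_4-4f_1f_3+3f_2^2$ and
  $J=\det(f_{i+j})_{0\le i,j\le2}$. Let $W$ be the lattice of all $g$
  with $g_i\in\ZZ$. In the Pl\"ucker coordinates
  $p_{ij}=g_ig_j'-g_jg_i'$, it has the invariant symplectic form
  $\langle g,g'\rangle=p_{03}-3p_{12}$. The map
  $g\wedge g'\mapsto(g_xg'_y-g_yg'_x)/9$ identifies the hyperplane
  $p_{03}=3p_{12}$ of $\bigwedge^2W_\QQ$ with the space of quartic
  forms, $\SL_2$-equivariantly. Explicitly,
  \[(p_{01},p_{02},p_{03},p_{12},p_{13},p_{23})
  =(f_0,2f_1,3f_2,f_2,2f_3,f_4).\]
  The Pl\"ucker relation becomes $I=0$.

  \smallskip\noindent\emph{Integral models.} By
  \cite[Theorems~3.2 and 3.5]{BS15}, after rescaling, the nonzero
  elements of $\Sel_2(E_{eab^2})$ give distinct $\PGL_2(\QQ)$-classes
  of locally soluble forms $f$ without rational root, with
  $f_i\in\ZZ$, $I=0$ and $J=\kappa ab^2$. Here $\kappa$ depends only
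  on $e$ and has no prime factor $p\ge5$. Over $\QQ_p$, the soluble
  classes with these invariants correspond to
  $E_m(\QQ_p)/2E_m(\QQ_p)$, which is trivial for $p\mid b$. Since
  $\PGL_2$ has class number one, we may therefore choose $f$ to be
  $\GL_2(\ZZ_p)$-equivalent to
  \[-(J/p^2)x^4+4pxy^3\]
  for every $p\mid b$.

  Let $\ell=(\ell_p)_{p\mid b}$ be a family of nonzero linear forms
  modulo $p$, up to scalars. Let $W_\ell\subset W$ be the lattice of
  all $g$ that are divisible by $\ell_p^2$ modulo $p$ for all
  $p\mid b$. It has index $b^2$, and $b^{-1}\langle\ ,\ \rangle$ is
  integral of determinant $9$ on it. Our choice of $f$ gives
  $f\in\bigwedge^2W_\ell$ for some $\ell$, with $\ell_p=x$ in the
  local model. Every quartic form $f'\in\bigwedge^2W_\ell$ has
  $8J(f')\in b^2\ZZ$. As $a$ is squarefree, $f$ is a bounded multiple
  of a primitive vector of $\bigwedge^2W_\ell$.

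  \smallskip\noindent\emph{Counting.} For a power $Z$ of $2$, let
  $\Sigma_Z$ be the contribution of the nonzero Selmer elements with
  $Z/2<(ab^2)^{1/3}\le Z$. Then $b\le Z$ and $1/(ab)\ll b/Z^3$. It is
  enough to show that $\Sigma_Z\ll(\log 2Z)^{2+\epsilon}$.

  Fix a rotation invariant Euclidean norm on $W_\RR$, with the induced
  norm on $\bigwedge^2W_\RR$. The real forms with $I=0$ and $J=\pm1$
  lie in finitely many $\SL_2(\RR)$-orbits. So for a suitable constant
  $C$, the set of $h\in\SL_2(\RR)$ with $|hf|\le CZ$ has measure
  $\gg1$. Stabilizers in $\Gamma$ have bounded order, so averaging as
  in \cite{BS15} gives
  \[\Sigma_Z\ll Z^{-3}\int_{\SL_2(\RR)/\Gamma}\
  \sum_{(f,b,\ell):\ |hf|\le CZ}b\,\tau(b)\,dh,\]
  where the sum runs over the $\Gamma$-orbits of our triples.

  Fix $h$. Since $I=0$, the form $f$ is a bounded multiple of
  $g\wedge g'$, where $g,g'$ is a basis of a saturated isotropic
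  sublattice of $W_\ell$. By Minkowski's theorem, we may assume that
  $|hg|^2\ll Z$. A repeated root of $g$ would be a rational root of
  $f$, so $0<|D(g)|\ll Z^2$.

  Now fix $g,b,\ell$ as well. The lattice $hW_\ell$ has covolume
  $\asymp b^2$, and $b^{-1}\langle hg,\cdot\rangle$ is a bounded
  multiple of a primitive dual vector. So $h(g^\perp\cap W_\ell)$ has
  covolume $\asymp b|hg|$, and its exterior product with $hg$ is a
  lattice of rank $2$ and covolume $\asymp b|hg|^2\ll Z^2$. This
  lattice has $\ll Z^2/(b|hg|^2)$ primitive vectors of length at most
  $CZ$, which bounds the number of $f$. Unfolding the integral, we get
  \begin{equation}\label{eq:unfold}
    \Sigma_Z\ll Z^{-1}\sum_{\substack{g\in\Gamma\backslash W\\
        0<|D(g)|\ll Z^2}}\mu(g)\int_{\SL_2(\RR)}|hg|^{-2}\,dh,
  \end{equation}
  where $\mu(g)$ is the sum of $\tau(b)$ over all $(b,\ell)$ with
  $g\in W_\ell$.

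  The integral converges. Indeed, write $h$ as a rotation by $\theta$,
  followed by $\operatorname{diag}(t,t^{-1})$ with $t\ge1$ and another
  rotation. Haar measure is $\ll t\,dt\,d\theta$. As $g$ has simple
  roots, $|hg|\gg_gt+t^3\min_i|\theta-\theta_i|$, where the $\theta_i$
  are the directions of its real roots. So the integral over $\theta$
  is $O_g(t^{-4})$. There are finitely many real orbits with
  $D=\pm1$, so by homogeneity the integral in \eqref{eq:unfold} is
  $\ll|D(g)|^{-1/2}$.

  Write $g=jg^*$ with $j\ge1$ and $g^*$ primitive in $W$. If $p\mid b$
  and $p\nmid j$, then $p\mid D(g^*)$ and $\ell_p$ is determined by
  $g^*$. Hence
  \[\mu(g)\le3^{\omega(D(g^*))}\prod_{p\mid j}(2p+3)
  \ll j^2\,3^{\omega(D(g^*))}.\]
  Since $D(g)=j^4D(g^*)$, Lemma~\ref{lem:cubic} and partial summation
  give
  $\Sigma_Z\ll\sum_jj^{-2}(\log2Z)^{2+\epsilon}$, as required.
\end{proof}

\subsection{Selmer groups over multiquadratic fields}\label{sec:matrix}

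Let $k$ be as in \eqref{eq:k} with $ab>1$, and take $\delta_v=cw$. Let
$w_1,\dots,w_n$ be positive divisors of $ab$ that are independent
modulo squares, and assume that all places dividing $6c\infty$ split
in
\[F=\QQ(\sqrt{w_1},\dots,\sqrt{w_n}).\]
Put $G=\Gal(F/\QQ)$, $R=\ZZ_2[G]$ and $S=\FF_2[G]$. The characters
$\chi$ of $G$ extend to ring homomorphisms $R\to\ZZ_2$. The twists
$E_k^\chi$ have the same $e,a,b,c$ as $E_k$, while $w$ runs through a
coset of $\langle w_1,\dots,w_n\rangle$ modulo squares.

Let $M_S=M\otimes S$, where the Galois group acts on $S$ by
multiplication through $G$. By Shapiro's lemma,
$H^1(\QQ,M_S)=H^1(F,M)$. For $v\mid6c\infty$, an embedding
$\overline\QQ\to\overline\QQ_v$ gives
$H^1(\QQ_v,M_S)=H^1(\QQ_v,M)\otimes S$. We define $\Sel_S(c')$ by the
conditions $\KK_v(\delta_v)\otimes S$ for $v\mid6c'\infty$ and the
unramified conditions elsewhere. Then $\Sel_S(c)=\Sel_2(E_k/F)$.

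\begin{prop}\label{prop:matrix}
  Suppose that $c=c'p_1\cdots p_s$ with primes $p_i\equiv2\bmod3$, and
  that $\Sel(c')=0$. Let $\alpha_i$ and $\beta_i$ generate
  $\Hur(\QQ_{p_i},M)$ and $\KK_{p_i}(\delta_{p_i})$.
  \begin{enumerate}
  \item For each $i$, a unique $x_i\in H^1(\QQ,M_S)$ satisfies the
    conditions of $\Sel_S(c')$ away from $p_i$ and has
    $\loc_{p_i}x_i\in\beta_i+S\alpha_i$. The $x_i$ are linearly
    independent over $S$.
  \item Let $A_{ij}\in S$ be the coefficient of $\alpha_j$ in
    $\loc_{p_j}x_i$. Then $A=(A_{ij})$ is alternating, i.e.,
    symmetric with zero diagonal.
  \item There is an $s\times s$ matrix $\tA$ over $R$ with
    $\tA\equiv A\bmod2$ such that $r(E_k^\chi)\le\corank\chi(\tA)$ for
    all $\chi$.
  \end{enumerate}
\end{prop}

\begin{proof}
  (1) As $M(F)=0$, inflation--restriction gives
  $\Sel_S(c')^G=\Sel(c')=0$. Since $G$ is a $2$-group, $\Sel_S(c')=0$.
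  The local conditions are self-dual. By Poitou--Tate duality over
  $F$, the group obtained by dropping the conditions at
  $p_1,\dots,p_s$ maps isomorphically onto
  $\bigoplus_iH^1(\QQ_{p_i},M_S)/\Hur\cong S^s$. The $x_i$ are the
  preimages of the standard basis.

  (2) Since $G$ has exponent $2$, the Weil pairing extends to an
  $S$-bilinear pairing $M_S\times M_S\to S$ that is equivariant for
  the \emph{trivial} action on the target. So the local cup products
  take values in $S$ and sum to zero on global classes. For $x_i$ and
  $x_j$ with $i\ne j$, only $p_i$ and $p_j$ contribute, and we get
  $A_{ij}+A_{ji}=0$.

  For the diagonal, we need a quadratic refinement. Identify $M$ with
  $\FF_4$, so that $S_3=\FF_4^\times\rtimes\Gal(\FF_4/\FF_2)$, and
  denote conjugation on $\FF_4\otimes S$ by a bar. Consider the group
  \begin{gather*}
    \HH(S)=\{(z,t)\in(\FF_4\otimes S)^2: t+\bar t=z\bar z\},\\
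    (z,t)(z',t')=(z+z',t+t'+\bar zz').
  \end{gather*}
  Let $\FF_4^\times$ and $G$ act by multiplication on $z$, and let
  conjugation act on both coordinates. This gives a Galois equivariant
  central extension $0\to S\to\HH(S)\to M_S\to0$ whose commutator is
  the pairing above. Its connecting maps give functions
  $q_v:H^1(\QQ_v,M_S)\to S$ that sum to zero on global classes. For
  $\sigma\in S$, they satisfy
  \[q_v(x+x')=q_v(x)+q_v(x')+x\cup x',\qquad
  q_v(\sigma x)=\sigma^2q_v(x).\]
  The first identity holds for any such central extension
  \cite[\S2]{PR11}. The second follows from the equivariant
  endomorphism $(z,t)\mapsto(\sigma z,\sigma^2t)$.

  Every square in $S$ lies in $\FF_2$. If $v$ splits in $F$, then
  $q_v$ takes values in $\FF_2$ on $H^1(\QQ_v,M)$, by functoriality
  for $\HH(\FF_2)\subset\HH(S)$. Since $\KK_v(\delta_v)$ is isotropic
  for the cup product, we find $q_v(x_i)\in\FF_2$ for
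  $v\mid6c'\infty$. Similarly,
  $q_{p_i}(\beta_i+A_{ii}\alpha_i)\in A_{ii}+\FF_2$. At all other
  places, either the local cohomology vanishes or both $x_i$ and
  $\HH(S)$ are unramified, so $q_v(x_i)=0$. Hence $A_{ii}\in\FF_2$.

  The augmentation $S\to\FF_2$ maps $x_i$ to a class in $H^1(\QQ,M)$
  with localization $\beta_i+A_{ii}\alpha_i$ at $p_i$. As
  $\Sel(c')=0$, it is the only nonzero class satisfying the conditions
  of $\Sel(c')$ away from $p_i$. By Lemma~\ref{lem:step},
  $\Sel(c'p_i)\ne0$. Therefore, $A_{ii}=0$.

  (3) By (1) and (2), $\Sel_2(E_k/F)\cong\ker(A:S^s\to S^s)$. Let
  $\mathcal X$ be the Pontryagin dual of $\Sel_{2^\infty}(E_k/F)$, a
  finitely generated $R$-module. As $M(F)=0$, the quotient
  $\mathcal X/2\mathcal X$ is dual to $\Sel_2(E_k/F)$. Since $S$ is
  self-dual, $\mathcal X/2\mathcal X\cong S^s/AS^s$. By Nakayama's
  lemma, this presentation lifts to a surjection $R^s\to\mathcal X$.
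  Any lift of a column of $A$ maps into $2\mathcal X$, so it can be
  changed by an element of $2R^s$ to map to zero. This gives $\tA$
  whose cokernel surjects onto $\mathcal X$.

  Restriction maps $\Sel_{2^\infty}(E_k^\chi/\QQ)$ to the
  $\chi$-eigenspace of $\Sel_{2^\infty}(E_k/F)$ with finite kernel. So
  $r(E_k^\chi)$ is at most the $\ZZ_2$-rank of
  $\mathcal X\otimes_{R,\chi}\ZZ_2$, which is at most
  $\corank\chi(\tA)$.
\end{proof}

\subsection{Matrices over group rings}

We know nothing about $\tA$ beyond its reduction modulo $2$. The next
result shows that this is enough. For an $s\times s$ matrix $A$ over
$S$, let
\[\vartheta(A)=\max_{\tA\equiv A\bmod2}
\PP_\chi\bigl(\corank\chi(\tA)\ge2\bigr),\]
where $\tA$ runs over all lifts to $R$, alternating or not, and $\chi$
is a uniformly random character of $G\cong(\ZZ/2\ZZ)^n$.

\begin{prop}\label{prop:generic}
  Fix $s$, and let $A$ be a uniformly random alternating $s\times s$
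  matrix over $S$. Then $\EE\,\vartheta(A)\to0$ as $n\to\infty$.
\end{prop}

\begin{proof}
  Let $j\ge1$, and let $\zeta$ be a primitive $2^{j+1}$-th root of
  unity. For $\phi=\sum_g\phi_gg\in R$ and characters
  $\chi,\psi_1,\dots,\psi_j$ of $G$, we have
  \[\sum_{I\subset\{1,\dots,j\}}(-1)^{\#I}
  \Bigl(\chi\prod_{i\in I}\psi_i\Bigr)(\phi)
  =\sum_g\phi_g\chi(g)\prod_{i=1}^j(1-\psi_i(g))
  \equiv2^jT_\psi(\phi)\bmod2^{j+1},\]
  where $T_\psi(\phi)\in\FF_2$ is the sum of the $\phi_g$ over all $g$
  with $\psi_1(g)=\dots=\psi_j(g)=-1$. Applying the Cauchy--Schwarz
  inequality $j$ times, as for the Gowers norms \cite{Gow01}, gives
  \begin{equation}\label{eq:gowers}
    \bigl|\EE_\chi\,\zeta^{\chi(\phi)}\bigr|^{2^j}
    \le\mathfrak b_j(\bar\phi):=\EE_\psi(-1)^{T_\psi(\phi)}.
  \end{equation}
  The right hand side depends only on the reduction $\bar\phi\in S$.
  If the $\psi_i$ are independent, then $T_\psi$ is a nonzero linear
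  form on $S$. So the mean of $\mathfrak b_j$ over $S$ is at most
  $2^{j-n}$. For distinct nonzero $\bar u,\bar v\in\FF_2^s$, the
  element $\bar u^tA\bar v$ is uniformly distributed in $S$. Hence
  \[\eta_j(A)=2^{js^2}\max_{\bar u,\bar v}
  \mathfrak b_j(\bar u^tA\bar v)^{1/2^j}\]
  satisfies $\EE\,\eta_j(A)\to0$ as $n\to\infty$. (For $s\le1$, there
  is nothing to prove.)

  Fix a lift $\tA$, and put $B=\chi(\tA)$. Let $r_j$ be the number of
  elementary divisors of $B$ that are divisible by $2^j$, including
  zeros. Then $s\ge r_1\ge r_2\ge\dots\ge\corank B$, and $r_j$ depends
  only on $B$ modulo $2^j$.

  For each matrix $B_0$ modulo $2^j$ with $r_j\ge2$, choose
  $u,v\in\ZZ^s$ with distinct nonzero reductions modulo $2$ such that
  $u^tB_0\equiv0$ and $B_0v\equiv0\bmod2^j$. If $B\equiv B_0$, then
  $\zeta^{u^tBv}=\pm1$. If moreover $r_{j+1}=r_j$, then the sign is
  $+1$. To see this, we may assume that $B$ is diagonal. Each entry
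  $B_{ii}$ is then divisible by $2^{j+1}$ or not divisible by $2^j$,
  and in the second case $2^j\mid u_iB_{ii}$ and $2\mid v_i$.

  Expand the indicator function of $B\equiv B_0\bmod2^j$ in additive
  characters. This writes
  $\EE_\chi(1_{B\equiv B_0}\zeta^{u^tBv})$ as an average, with
  coefficients of absolute value $1$, of terms
  $\EE_\chi\,\zeta^{\chi(\phi)}$ with $\phi\in u^t\tA v+2R$. We apply
  \eqref{eq:gowers} and sum over $B_0$ to get
  \[\PP_\chi(r_{j+1}=r_j\ge2)\le
  \tfrac12\PP_\chi(r_j\ge2)+\tfrac12\eta_j(A).\]
  Therefore,
  $2\PP_\chi(r_{j+1}<r_j)\ge\PP_\chi(\corank B\ge2)-\eta_j(A)$. The
  sequence $r_j$ drops at most $s$ times, so summing over $j\le j_0$
  gives
  \[\vartheta(A)\le\frac{2s}{j_0}
  +\frac1{j_0}\sum_{j\le j_0}\eta_j(A).\]
  We take expectations, let $n\to\infty$, and then let $j_0\to\infty$.
\end{proof}

\section{Distribution}\label{sec:distribution}

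We fix $e$ and consider all $k$ as in \eqref{eq:k} with $abc\le X$.
Each triple $(a,b,c)$ accounts for $\tau(ab)$ values of $k$, and each
value of $abc$ for $5^{\omega(abc)}$. Their total number is therefore
of order
\[T=X(\log X)^4.\]
We call a set of $k$, or of triples, \emph{negligible} if it accounts
for $O(T(\log X)^{-\eta})$ values of $k$ for some $\eta>0$. Put
$L=\log\log X$. Most of this section is devoted to the following
result.

\begin{prop}\label{prop:large}
  The sum of $r(E_k)$ over all $k$ with $abc\le X$ and $r(E_k)\ge2$ is
  $o(T)$.
\end{prop}

\subsection{Regular triples}\label{sec:regular}

Since $0.97\cdot\frac23>0.62$, we can fix $\lambda\in(1,2]$ so close
to $1$ that $\gamma=(2+\lambda^{-2})/3$ satisfies
$\gamma^{0.97}\lambda^{0.62}\le1$. Note that
$\lambda^{-1}\le\gamma<1$. Put $C_0=1+12/(1-\gamma)$.

Let $\epsilon>0$. We choose positive integers $r_0,s_0,n,d$, in this
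order and independently of $X$:
\begin{itemize}
\item $r_0$ satisfies $C_0\lambda^{-r_0}\le\epsilon$;
\item a simple symmetric random walk started at $r_0$ reaches $0$
  within $s_0$ steps with probability at least $1-\epsilon$;
\item $\EE\,\vartheta(A)\le\epsilon$ in Proposition~\ref{prop:generic}
  for this $n$ and all $s\le s_0$;
\item $d=12\cdot2^n\cdot4^{s_02^n}$.
\end{itemize}

By \cite[Definition~1.8, Theorem~1.9]{LOS24}, applied with parameter
$1/(8d)$, there is a set of \emph{bad} Galois number fields of degree
at most $d$ with the following properties. The number of bad fields
with absolute discriminant $\Delta_K\le Y$ is $O_d(Y^{1/(4d)})$. If
$K\ne\QQ$ is Galois of degree at most $d$ and not bad, then every
faithful irreducible character $\psi$ of $\Gal(K/\QQ)$ satisfies
\begin{equation}\label{eq:los}
  \sum_{p\le P}\psi(p)\ll P\exp\bigl(-c_d\sqrt{\log P}\bigr)
  \qquad\text{for }P\ge(\log\Delta_K)^{2+4d^2},
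\end{equation}
with $c_d>0$. For given $a,b$, we call $c$ \emph{good} if no bad field
with $\Delta_K>\log X$ is unramified outside $6abc\infty$. Divisors of
good integers are good.

Put $P_0=\exp((\log X)^{1/200})$, and cut $(P_0,\infty)$ into
consecutive \emph{short intervals} of the form $(P,P(1+1/\log X)]$.
Let $c_0$ be the product of the primes $p\le P_0$ dividing $c$.

\begin{definition}\label{def:regular}
  A triple $(a,b,c)$ with $abc\le X$ is \emph{regular} if
  \begin{enumerate}
  \item $ab>\log X$, $3L\le\omega(ab)\le5L$,
    $0.99L\le\omega(c)\le2L$ and $\omega(c_0)\le0.01L$;
  \item $\dim U(m)\le0.6L$;
  \item no short interval contains two prime divisors of $c$;
  \item $c$ is good.
  \end{enumerate}
\end{definition}

\begin{lemma}\label{lem:regular}
  The irregular triples are negligible, and the sum of $r(E_k)$ over
  the corresponding $k$ is $o(T)$.
\end{lemma}

\begin{proof}
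  For a multiplicative function $\Phi\ge0$ that is supported on
  squarefree integers and bounded on primes, we have the standard
  estimate
  \[\sum_{j\le X}\Phi(j)\ll\frac X{\log X}
  \prod_{p\le X}\Bigl(1+\frac{\Phi(p)}p\Bigr).\]
  We insert weights such as $z^{\omega(a)}$ with fixed $z$ near $1$.
  This shows that outside a negligible set, $\omega(a)$, $\omega(b)$,
  $\omega(c)$ and $\omega(c_0)$ are within $L/200$ of $2L$, $2L$, $L$
  and $L/200$, respectively. The triples with $ab\le\log X$ account
  for $O(XL^4)$ values of $k$. This deals with (1).

  For (2), we may assume by symmetry that $b\le a$, and also that
  $\omega(a)\le2.01L$. By \eqref{eq:U} and
  Proposition~\ref{prop:average}, the number of exceptions is at most
  \[2^{2.01L-0.6L}\sum_{b\le a\le X}\frac{X\,\tau(b)\,\#U(m)}{ab}
  \ll X(\log X)^{3.01+1.41\log2}.\]
  This is negligible since $1.41\log2<0.98$.

  For squarefree $q$, the number of $k$ with $q\mid abc$ is
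  $\ll5^{\omega(q)}T/q$. Summing over products $q$ of two primes in
  one short interval shows that (3) fails $O(TL/\log X)$ times. For a
  bad field $K$, the product $q$ of its ramified primes $p\ge5$
  satisfies $\Delta_K\ll_dq^d$. So $K$ causes (4) to fail
  $O_d(T\Delta_K^{-1/(2d)})$ times. The sum over all bad $K$ with
  $\Delta_K>\log X$ is $O_d(T(\log X)^{-1/(4d)})$.

  Finally, \eqref{eq:U} gives
  $\tau(ab)2^{r(E_k)/2}\le\tau(c)(\#U(m)+\tau(ab)^2)$. By
  Proposition~\ref{prop:average}, the sum of $2^{r(E_k)/2}$ over all
  $k$ is $\ll X(\log X)^{O(1)}$. So for a large constant $C$, the sum
  of $r(E_k)$ over the $k$ with $r(E_k)>CL$ is $o(T)$. The other
  irregular $k$ contribute $o(T)$ because they are negligible.
\end{proof}

\subsection{Frobenius elements}

Let $a,b$ come from a regular triple, and let $c'\le2X$ be good with
$\omega(c')\le2L$. Put
\[\Omega(c')=\QQ\bigl(\sqrt{-1},\ \sqrt q:q\mid6abc'\text{ prime}\bigr).\]
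We consider finite groups $V\subset H^1(F,M)$, unramified outside
$6abc'\infty$, of two kinds:
\begin{itemize}
\item $F=\QQ$ and $\dim V\le5L$;
\item $F$ is generated by the square roots of $n$ positive divisors of
  $ab$, and $V$ is $\Gal(F/\QQ)$-stable with $\dim V\le s_02^n$.
\end{itemize}
Let $K_V$ be the smallest extension of $\Omega(c')\QQ(M)$ over which
all classes in $V$ vanish. It is Galois over $\QQ$.

\begin{lemma}\label{lem:frobenius}
  We have $\Gal(K_V/\Omega(c'))\cong\Hom(V,M)\rtimes A_3$. For each
  conjugacy class $C\subset\Gal(K_V/\QQ)$ and each short interval
  below $2X$, the proportion of its primes $p\nmid6abc'$ with
  Frobenius class $C$ is
  \[\bigl(1+O_d(1/\log X)\bigr)\,\frac{\#C}{[K_V:\QQ]}.\]
\end{lemma}

\begin{proof}
  As $F$ is real and abelian, $\Gal(F(M)/F)=S_3$. The module $M$ is
  absolutely irreducible and $H^1(S_3,M)=0$. So the extension of
  $F(M)$ cut out by $V$ has group $\Hom(V,M)$. This group has no
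  nonzero quotient with trivial action of $A_3$, so the extension is
  linearly disjoint from $\Omega(c')F(M)$. The first claim follows.

  Let $\psi$ be a nontrivial irreducible character of $\Gal(K_V/\QQ)$,
  and let $K$ be the fixed field of its kernel. We claim that
  $[K:\QQ]\le d$. The group embeds in the product of
  $\Gal(\Omega(c')/\QQ)$ and the group $\Gamma_V$ of the field cut out
  by $V$ over $F(M)$. So it is enough to show that each irreducible
  representation of $\Gamma_V$ has image of order at most $d/2$. For
  $V$ of the second kind, $\#\Gamma_V\le d/2$. For $V$ of the first
  kind, $\Gamma_V=\Hom(V,M)\rtimes S_3$. The restriction of the
  representation to $\Hom(V,M)$ is a sum of conjugates of one
  character. These factor through $\Hom(V',M)$ for some $V'\subset V$
  with $\dim V'\le2$, so the image has order at most $96$.

  If $\Delta_K>\log X$, then $K$ is not bad. Since
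  $\log\Delta_K\ll_d\log X$, the estimate \eqref{eq:los} holds for
  $P\ge P_0$. If $\Delta_K\le\log X<ab$, then $K\not\supset\QQ(M)$. So
  the kernel of $\psi$ contains an element of order $3$, and hence its
  commutators with $\Hom(V,M)$, which fill this group. Then $\psi$ is
  a quadratic character of conductor at most $\log X$, and a bound of
  the same shape holds for $P\ge P_0$ by the Siegel--Walfisz theorem.

  We have $[K_V:\QQ]\ll_d(\log X)^{O(1)}$, whereas these bounds save
  more than any power of $\log X$. The second claim follows from the
  orthogonality of characters and the prime number theorem.
\end{proof}

\subsection{Corank at least two}

A \emph{box} is obtained from a regular triple by fixing $a,b,c_0$ and
letting each of the other prime divisors $p_1,\dots,p_\nu$ of $c$ run
through the primes $p\nmid ab$ in its short interval. We have
$0.98L\le\nu\le2L$. Distinct boxes are disjoint, and $abc\le2X$ on all
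of them. So together they account for $O(T)$ values of $k$, with an
absolute implied constant.

We divide a box $\mathcal B$ into \emph{cells} by prescribing all
$p_i$ modulo $24$ and all Legendre symbols $(q/p_i)$ for primes
$q\mid abc/p_i$, subject to quadratic reciprocity. Let $Q$ be the
number of such prescriptions. Fix a cell and $w\mid ab$. The following
data are constant on the cell:
\begin{itemize}
\item the classes $\delta_v=cw$ for $v\mid6c_0\infty$, and the signs
  $((cw/p_i)/p_i)$ that describe the classes $\delta_{p_i}$;
\item the group of positive divisors of $ab$, modulo squares, that are
  squares at all places dividing $6c\infty$.
\end{itemize}
This group has dimension at least $\omega(ab)-\omega(c)-3\ge n$ for
large $X$. We choose independent elements $w_1,\dots,w_n$ in it,
depending only on the cell. They define $F$, $G$ and $S$ as in
Section~\ref{sec:matrix}.

We number the intervals so that those on which the cell prescribes
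$p_i\equiv2\bmod3$ come last, and we put $c_i=c_0p_1\cdots p_i$. Then
$\Sel(c_i)$ depends only on $p_1,\dots,p_i$; let $\varrho_i$ be its
dimension. Membership in the cell amounts to prescribing, for each
$i$, the Frobenius element of $p_i$ in $\Omega(c_{i-1})$. In
particular, $Q=\prod_i[\Omega(c_{i-1}):\QQ]$.

We generate $c$ at random, one prime at a time. Given the previous
choices, we select a group $V$ as in Lemma~\ref{lem:frobenius} for
$c'=c_{i-1}$, in a way specified below. We choose $\sigma$ uniformly
among the elements of $\Gal(K_V/\QQ)$ with the prescribed restriction
to $\Omega(c_{i-1})$. Then we choose $p_i$ uniformly among the
admissible primes in its interval whose Frobenius class contains
$\sigma$, and an embedding $\overline\QQ\to\overline\QQ_{p_i}$ with
Frobenius element $\sigma$. If $c_i$ is not good, we discard the
outcome. Discarded outcomes count as zero in all probabilities and
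expectations below.

By Lemma~\ref{lem:frobenius}, each good $c$ in the cell is produced
with probability
\begin{equation}\label{eq:uniform}
  (1+O_d(1/\log X))^\nu\,Q/\#\mathcal B=(1+o(1))\,Q/\#\mathcal B,
\end{equation}
however the groups $V$ are selected. The image of $\sigma$ in $S_3$ is
a transposition if $p_i\equiv2\bmod3$, and is uniform in $A_3$
otherwise. The localization of $V$ at the chosen place is evaluation
of cocycles at $\sigma$. The distribution of $\sigma$ is invariant
under $\Hom(V,M)$. So, given the image of $\sigma$ in $S_3$,
\begin{equation}\label{eq:random}
  V\to M/(\sigma-1)M\quad\text{is a uniformly random linear map.}
\end{equation}

\begin{step}[Make the $2$-Selmer group small]\label{step:small}
  We take $V=\Sel(c_{i-1})$. By \eqref{eq:U} and
  Definition~\ref{def:regular}, $\varrho_0\le0.62L$ and
  $\varrho_i\le5L$ for all $i$. The map \eqref{eq:random} fails to be
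  surjective with probability at most $3\cdot2^{-\varrho_{i-1}}$, and
  then $\varrho_i\le\varrho_{i-1}+2$. If it is surjective, then
  $\varrho_i=\varrho_{i-1}-t$ by Lemma~\ref{lem:step}. Here $t=1$ if
  $p_i\equiv2\bmod3$. Otherwise, $t=2$ with probability $1/3$ and
  $t=0$ with probability $2/3$. In both cases,
  \[\EE\,\lambda^{\varrho_i}\le
  \gamma\,\EE\,\lambda^{\varrho_{i-1}}+12.\]
  By the choice of $\lambda$, this gives
  \begin{equation}\label{eq:moment}
    \EE\,\lambda^{\varrho_i}\le C_0\qquad\text{for }i\ge0.97L.
  \end{equation}

  In all but $o(Q)$ cells, the last $s_0$ primes are
  $\equiv2\bmod3$. In Steps~\ref{step:zero} and \ref{step:matrix}, we
  work in such a cell, and we run Step~\ref{step:small} only up to
  $i=\nu-s_0$. By \eqref{eq:moment}, $\varrho_{\nu-s_0}>r_0$ has
  probability at most $\epsilon$.
\end{step}

\begin{step}[Make the $2$-Selmer group trivial]\label{step:zero}
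  We continue with $V=\Sel(c_{i-1})$ until $\varrho_i=0$ for some
  $i\ge\nu-s_0$. While $\varrho_{i-1}>0$, Lemma~\ref{lem:step} and
  \eqref{eq:random} show that the dimension drops by $1$ with
  probability $1-2^{-\varrho_{i-1}}\ge1/2$, and rises by $1$
  otherwise. By the choice of $s_0$, the probability that
  $\varrho_{\nu-s_0}\le r_0$ and that we never reach $0$ is at most
  $\epsilon$.
\end{step}

\begin{step}[Generate the matrix]\label{step:matrix}
  Suppose that we have reached $\Sel(c')=0$. Rename the $s\le s_0$
  primes that remain to be chosen as $p_1,\dots,p_s$. We are in the
  situation of Proposition~\ref{prop:matrix}, where $x_i$ is
  determined as soon as $p_i$ and its embedding are chosen. When
  choosing $p_j$, we take
  \[V=Sx_1\oplus\dots\oplus Sx_{j-1}\subset H^1(F,M).\]
  Localization at $p_j$ is an $S$-linear map $V\to S\alpha_j$. Its
  coefficient at $1\in G$ is the map \eqref{eq:random}. Taking this
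  coefficient is a bijection $\Hom_S(V,S)\to\Hom(V,\FF_2)$. So, given
  the previous choices, $(A_{1j},\dots,A_{j-1,j})$ is uniform in
  $S^{j-1}$. Apart from discarded outcomes, $A$ is therefore a
  uniformly random alternating matrix, and
  $\EE\,\vartheta(A)\le\epsilon$.
\end{step}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
  Let $\Theta(c,w)$ be the proportion of characters $\chi$ of $G$ with
  $r(E_k^\chi)\ge2$. If Step~\ref{step:matrix} is reached, then
  $\Theta(c,w)\le\vartheta(A)$ by Proposition~\ref{prop:matrix}. Hence
  $\EE\,\Theta(c,w)\le3\epsilon$ for every $w$, in all but $o(Q)$
  cells.

  The cosets of $\langle w_1,\dots,w_n\rangle$ partition the divisors
  of $ab$. So $\sum_w\Theta(c,w)$ is the number of $w$ with
  $r(E_k)\ge2$. We use \eqref{eq:uniform} and sum over $w$, over the
  cells and over the boxes. This shows that at most
  $O(\epsilon T)+o(T)$ values of $k$ with regular triple have
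  $r(E_k)\ge2$.

  Next, we run Step~\ref{step:small} up to $i=\nu$ in every cell.
  Since $r(E_k)\le\varrho_\nu$, \eqref{eq:uniform} and
  \eqref{eq:moment} show that the sum of $r(E_k)^2$ over all $k$ with
  regular triple is $O(T)$. Both implied constants are independent of
  $\epsilon$ once $X$ is large. By the Cauchy--Schwarz inequality and
  Lemma~\ref{lem:regular}, the sum in the proposition is
  $O(\epsilon^{1/2}T)+o(T)$. As $\epsilon$ is arbitrary, it is $o(T)$.
\end{proof}

\subsection{Parity}

\begin{lemma}\label{lem:parity}
  Fix $e$ and the class of $k/e$ modulo $72$. The sum of
  $(-1)^{r(E_k)}$ over these $k$ with $abc\le X$ is $o(T)$.
\end{lemma}

\begin{proof}
  We discard the triples for which the prime divisors of $ab$ do not
  generate $(\ZZ/24\ZZ)^\times$, and those with $ab>X(\log X)^{-20}$.
  They account for $O(X(\log X)^2)$ and $O(X(\log X)^3L)$ values of
  $k$, respectively.

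  Fix $a,b$. The condition on $k/e$ either cannot be met or fixes $cw$
  modulo $24$. In the second case, it fixes $\delta_v$ for
  $v\mid6\infty$, and it allows $\tau(ab)/8$ values of $w$ for each
  $c$. As $M(\QQ)=0$, the Cassels--Tate pairing gives
  $r(E_k)\equiv\dim\Sel(c)\bmod2$. By Lemma~\ref{lem:step},
  \[(-1)^{r(E_k)}=(-1)^{\dim\Sel(1)}\Bigl(\frac c3\Bigr),\]
  and the first factor does not depend on $c$ or $w$. By M\"obius
  inversion, the sum of $(c/3)$ over the squarefree $c\le X/(ab)$
  prime to $6ab$ is $\ll\tau(ab)(X/ab)^{1/2}$. So the total is
  \[\ll X^{1/2}\sum_{j\le X(\log X)^{-20}}8^{\omega(j)}j^{-1/2}
  \ll X.\qedhere\]
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  We split the curves with $j=0$ into finitely many classes according
  to $e$ and $k/e$ modulo $72$. In each class, the conductor is at
  most $N$ if and only if $abc\le(N/N_0)^{1/2}$. Altogether, there are
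  $\asymp N^{1/2}(\log N)^4$ such curves. By
  Proposition~\ref{prop:large}, those with $r(E)\ge2$ contribute
  nothing to the limiting proportions or to the average. By
  Lemma~\ref{lem:parity}, the values $0$ and $1$ occur equally often
  in the limit. This proves the theorem for $j=0$.

  The curves with $j=1728$ are $y^2=x^3+kx$ with $k$
  fourth-power-free. If the conductor is at most $N$, then the product
  $q$ of the primes $p\ge5$ dividing $k$ is at most $N^{1/2}$. Each $q$
  comes from $O(3^{\omega(q)})$ curves, and descent by $2$-isogeny
  gives $r(E)\ll1+\omega(q)$. For each of the other $11$
  $j$-invariants, we have the twists of a fixed curve by squarefree
  $q\ll N^{1/2}$, and again $r(E)\ll1+\omega(q)$. So the sum of
  $1+r(E)$ over all curves with complex multiplication, $j\ne0$ and
  conductor at most $N$ is $\ll N^{1/2}(\log N)^2\log\log N$. These
  curves therefore affect none of the limits.
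\end{proof}

Corollary~\ref{cor:main} follows by applying \cite{OAI26} to the curves
with $r(E)\le1$ and bounding the rank by $r(E)$ for the others.

\end{document}
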